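\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ver}{\mathrm{Ver}}

\begin{document}

\title[Polynomials with Many Stable Base Points]
{Polynomials over Finite Fields with Many Stable Base Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polynomials $f$ over a finite field for which, in suitable
extension fields, a positive proportion of the base points $a$ are stable, that
is, $f^{(n)}-a$ is irreducible for all $n$. They are exactly the compositions of
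shifted binomials and the conjugates of Chebyshev polynomials and their
negatives, of degree prime to the characteristic $p$. In degree prime to $p$,
they are also the only polynomials for which a bounded number of iterates
decides stability. We also prove a structure theorem for rational functions with
many stable base points. Over a number field, we show that the set of stable
primes always has a density, and that this density is rational.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial or a rational function of degree $d\ge2$ over a field
$K$, and let $f^{(n)}$ be its $n$th iterate. We call $a\in K$ \emph{$n$-stable}
if the equation $f^{(n)}(X)=a$ has $d^n$ distinct solutions, all conjugate over
$K$. We call $a$ a \emph{stable base point} if it is $n$-stable for every $n$.
For a polynomial over the field $\F_q$ of characteristic $p$, this says that all
the $f^{(n)}-a$ are irreducible, or that $f(X+a)-a$ is a \emph{stable
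polynomial}. We write $N_n(f,q)$ and $N(f,q)$ for the numbers of $n$-stable and
of stable base points in $\F_q$.

For quadratic polynomials and odd $q$, Jones and Boston~\cite{JB} showed that
stability can be read off the critical orbit. G\'omez-P\'erez, Nicol\'as, Ostafe
and Sadornil~\cite{GNOS} set out to characterise stability in arbitrary degree
and to find a test for it. They obtained a condition which is necessary but not
sufficient. Day, DeLand, Juul, Thomas, Thompson and Tobin~\cite{Day} extended the
Jones--Boston criterion to unicritical polynomials. For general cubics their test
has a new condition at every iterate. Ahmadi and Monsef-Shokri~\cite{AM}
conjectured that no polynomial over $\F_p$ of degree divisible by $p$ is stable;
special cases are proved in~\cite{ALOS,AM,Day,GNOS}. Rational functions with many
stable base points have been built from cyclic covers of the line and from
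isogenies, in order to construct irreducible polynomials~\cite{BBO,BM,Coh}.

Our aim is to find all the polynomials which behave like the quadratic ones. Let
$T_d$ be the Chebyshev polynomial, defined by $T_d(z+z^{-1})=z^d+z^{-d}$. We call
$f\in\F_q[X]$ \emph{special} if $p\nmid d$ and, over $\Fb$, either
\begin{itemize}
\item $f$ is a composition of polynomials $\alpha(X-b)^\ell+c$ with $\ell$
prime, or
\item $f=\lambda^{-1}\circ(\pm T_d)\circ\lambda$ for a linear polynomial
$\lambda$.
\end{itemize}
Our main result holds in every degree and every characteristic:
\[
\limsup_{m\to\infty}\frac{N(f,q^m)}{q^m}>0
\quad\text{if and only if}\quad f\text{ is special}.
\]
The upper bounds are uniform in $f$ and $p$. For fixed $d$, a polynomial which is
not special has $O(q/(\log q)^{\kappa})$ stable base points if $p\nmid d$, where
$\kappa=\kappa(d)>0$, and $o(q)$ of them if $p\mid d$. The last statement is a
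density version of the conjecture in~\cite{AM}. We give a finite test for special
polynomials, and show that for no other polynomial of degree prime to $p$ does a
bounded number of iterates decide stability. We do not exclude isolated stable
base points of polynomials which are not special. In particular, the conjecture
in~\cite{AM} itself remains open.

For rational functions, we show that a positive proportion of stable base points
occurs only for abelian quotients of compositions of cyclic covers between curves
of genus $0$ or $1$.

We translate these questions, as usual, into counting full cycles in Galois
groups. The closest earlier work concerns the primes modulo which a map over a
number field is stable~\cite{Fer,K1,K2}. K\"onig~\cite{K1} refines the preimage
tree into primitive steps and proves that, if there are many full cycles, almost
all steps have affine groups. We borrow this way of proceeding step by step.
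Affine steps are, however, the main difficulty here: every cubic has only such
steps. Our new tool, Theorem~\ref{thm:group}, shows that the linear parts of the
affine actions must vanish on one normal subgroup, the same for all steps. It
applies to cosets and does not use the classification of finite simple groups.
Over number fields it replaces the affine groups in K\"onig's theorem by cyclic
ones, for the iterates of one map, and it shows that the stable primes always
have a rational density.

The paper is organised as follows. Section~\ref{sec:prelim} collects known
results, and Section~\ref{sec:group} contains the group theory.
Section~\ref{sec:special} gives the test for special polynomials.
Section~\ref{sec:tame} treats the other polynomials of degree prime to $p$,
Section~\ref{sec:rational} rational functions, and Section~\ref{sec:wild}
polynomials of degree divisible by $p$. Finally, Section~\ref{sec:primes} deals
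with stable primes.

\section{Preliminaries}
\label{sec:prelim}

A permutation of a finite set is a \emph{full cycle} if it has a single orbit.
Throughout, $W$ denotes either $\F_\ell$, with $\ell$ prime, or $\F_2^2$, in
which case $\ell=2$. An affine map $w\mapsto Tw+b$ is a full cycle on $W$ if and
only if
\begin{equation}\label{eq:full}
b\notin(T-1)W\quad\text{and}\quad
\begin{cases}T=1&\text{if }W=\F_\ell,\\
T\text{ has order }2&\text{if }W=\F_2^2.\end{cases}
\end{equation}

The first statement below is due to Burnside and Schur. The second follows from
the structure of primitive groups with an abelian minimal normal subgroup,
because an element of order $\ell^n$ in $\AGL_n(\F_\ell)\le\GL_{n+1}(\F_\ell)$
forces $\ell^{n-1}\le n$. See~\cite[Sections 3.5, 4.3 and 4.7]{DM}.

\begin{lemma}\label{lem:prim}
Let $L$ be a primitive group containing a full cycle. Then $L$ is solvable or
doubly transitive. If $L$ has a nontrivial solvable normal subgroup, then
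$L\le\AGL(\F_\ell)$ or $L=\AGL(\F_2^2)$, and every nontrivial normal subgroup of
$L$ contains the translations.
\end{lemma}

We need corestriction in the following form. Homomorphisms of profinite groups
are assumed continuous.

\begin{lemma}\label{lem:cores}
Let $H$ be an open subgroup of index $\nu$ in a profinite group $H'$. Let
$\chi:H'\to\GL(W)$ be a homomorphism, and let $\varphi:H\to\AGL(W)$ be a
homomorphism with linear part $\chi|_H$. There is a homomorphism
$\varphi':H'\to\AGL(W)$, with linear part $\chi$, which has the following
property. If $\gamma\in H'$ is a full cycle on $H'/H$ and
$\chi(\gamma)=\chi(\gamma^\nu)$, then $\varphi'(\gamma)$ is a full cycle if and
only if $\varphi(\gamma^\nu)$ is.
\end{lemma}

\begin{proof}
The translation part of $\varphi$ is a cocycle $\xi$. Define $\varphi'$ by a
cocycle $\xi'$ representing the corestriction of $\xi$ to $H^1(H',W)$. Computing
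with the transversal $1,\gamma,\dots,\gamma^{\nu-1}$ gives
$\xi'(\gamma)\equiv\xi(\gamma^\nu)$ modulo $(\chi(\gamma)-1)W$, and coboundaries
do not affect this congruence. Now use~\eqref{eq:full}.
\end{proof}

Let $f\in\F_q(X)$ be separable; otherwise it has no $1$-stable point. Let $t$ be
transcendental, let $\Gamma$ be the absolute Galois group of $\F_q(t)$, and let
$G$ be the subgroup fixing $\Fb$. Let $C$ be the coset of $G$ which induces
$x\mapsto x^q$ on $\Fb$. We denote by $\delta_n$ the proportion of elements of
$C$ which are full cycles on the solutions of $f^{(n)}(X)=t$. Proportions in a
coset always refer to Haar measure.

The next result is the Chebotarev theorem~\cite[Proposition 6.4.8]{FJ} for the
splitting field of this equation. With $D=d^n$, that field has degree at most
$D!$ and, by Castelnuovo's inequality, genus $D^{O(D)}$.

\begin{lemma}\label{lem:cheb}
For $n\ge1$ and $D=d^n$ we have $|N_n(f,q)-\delta_nq|\le D^{O(D)}q^{1/2}$, with
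an absolute implied constant.
\end{lemma}

We also use Capelli's lemma: $g\circ h$ is irreducible over $K$ if and only if
$g$ is irreducible over $K$ and $h-\beta$ is irreducible over $K(\beta)$, where
$g(\beta)=0$. For binomials, Artin--Schreier polynomials and the Weil bound we
refer to~\cite{LN}.

\section{Full cycles in cosets}
\label{sec:group}

In this section we study cosets almost all of whose elements are full cycles. We
start with a simple dichotomy.

\begin{lemma}\label{lem:gap}
Let $\Gamma\le\Sym(\Omega)$ be a finite transitive group preserving a partition
into blocks. Let $N$ be a normal subgroup which fixes each block and induces on
it a group of order $b$. If a coset $\sigma N$ contains an element which is not a
full cycle, then such elements form a proportion at least $1/b$ of $\sigma N$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is a full cycle on the blocks. Let $\tau\in\sigma N$
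not be a full cycle on $\Omega$. An element of $N$ commuting with $\tau$ is
determined by its action on one block. So $\tau$ has at least $\#N/b$ conjugates
under $N$, and they all lie in $\sigma N$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:key}
Let $\Gamma$ be a finite group, $U$ a solvable normal subgroup, $s\in\Gamma$, and
$H$ a subgroup of index $m$. Let $\varphi:H\to\AGL(W)$ be a homomorphism with
linear part $\chi$. If $W=\F_2^2$, assume that $\chi$ is surjective. Call
$\sigma\in sU$ \emph{good} if it is a full cycle on $\Gamma/H$ and
$\varphi(\sigma^m)$ is a full cycle on $W$. If the proportion of good elements
exceeds $1-1/(2\#W)$, then $\chi(U\cap H)=1$.
\end{lemma}

\begin{proof}
We use induction on $m$. The good elements are those which are full cycles on the
induced set $\Omega=\Gamma\times_HW$, which has $m$ blocks of size $\#W$. We may
assume that $\Gamma$ acts faithfully on $\Omega$. Let $V$ be the intersection of
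$U$ with all the conjugates of $\ker\chi$. It acts on every block by
translations, so it is a normal $\ell$-subgroup of $\Gamma$ contained in $H$. If
$U=V$ we are done. Otherwise, as $U$ is solvable, there is a normal subgroup $Q$
of $\Gamma$ such that $V<Q\le U$ and $Q/V$ is an $\ell'$-group for some prime
$\ell'$. Here and below this means that its order is a power of $\ell'$.

Call $\sigma\in sU$ \emph{perfect} if all elements of $\sigma V$ are good. By
Lemma~\ref{lem:gap}, more than half of the elements of $sU$ are perfect. If
$\ell'\ne\ell$, fix a Sylow $\ell'$-subgroup $R$ of $Q$, so that $Q=VR$. By the
Frattini argument, every coset $\sigma V$ contains an element $\tau$ normalising
$R$. If $\sigma$ is perfect, then $\tau$ is good.

\emph{Step 1: $\chi(Q\cap H)=1$.} If $\ell'=\ell$, then $\chi(Q\cap H)$ is a
normal $\ell$-subgroup of $\chi(H)$. It is trivial, since $\chi(H)$ is either a
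subgroup of $\F_\ell^*$ or $\GL_2(\F_2)\cong S_3$. If $\ell'\ne\ell$, take a good
$\tau$ normalising $R$. The full cycle $\varphi(\tau^m)$ normalises
$\varphi(R\cap H)$, so all orbits of this group on $W$ have the same length. This
length is a power of $\ell'$ dividing $\#W$. Hence
\begin{equation}\label{eq:R}
\varphi(R\cap H)=1,
\end{equation}
and the claim follows from $Q\cap H=V(R\cap H)$.

If $Q$ were contained in $H$, Step 1 would give $Q=V$. So $H'=HQ$ has index
$m'<m$, and $\nu=m/m'$ is a power of $\ell'$. By Step 1, $\chi$ extends to a
homomorphism on $H'$ which is trivial on $Q$. We still denote it by $\chi$.

\emph{Step 2: if $\sigma$ is good, then $\chi(\sigma^{m'})=\chi(\sigma^m)$.} If
$W=\F_2^2$, then $\chi(\sigma^m)$ is a transposition in $S_3$, and a
transposition is not a power of any other element. Let now $W=\F_\ell$, so that
$\chi(\sigma^{m'})^\nu=\chi(\sigma^m)=1$. If $\ell'=\ell$, this gives
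$\chi(\sigma^{m'})=1$.

Suppose that $\ell'\ne\ell$. Let $\Ver:\Gamma\to\F_\ell^*$ be the transfer of
$\chi$ from $H'$ to $\Gamma$. It is a homomorphism, it is trivial on $V$, and
$\Ver(\sigma)=\chi(\sigma^{m'})$ whenever $\sigma$ is a full cycle on
$\Gamma/H'$. We show that $\Ver(\tau)=1$ for every good $\tau$ normalising $R$.

Since $H'=RH$, the group $R$ is transitive on the blocks of
$\Delta=H'\times_HW$. By~\eqref{eq:R}, each $R$-orbit in $\Delta$ meets the block
$W$ exactly once. The element $\tau^{m'}$ is a full cycle on $\Delta$, and hence
on the set of these orbits. Write $\tau^{m'}=\rho h$ with $\rho\in R$ and
$h\in H$. Then $h$ permutes the $R$-orbits in the same way, so $\varphi(h)$ is a
full cycle on $W$. Thus $\Ver(\tau)=\chi(h)=1$.

It follows that $\Ver$ takes the value $1$ on all perfect elements, and so on
more than half of $sU$. A homomorphism takes each of its values on a coset
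equally often. Hence $\Ver=1$ on $sU$, which completes Step 2.

Let $\varphi':H'\to\AGL(W)$ be given by Lemma~\ref{lem:cores}. By Step 2, every
element which is good for $(H,\varphi)$ is good for $(H',\varphi')$. The
induction hypothesis gives $\chi(U\cap H')=1$.
\end{proof}

Now fix $d\ge2$ and put
\[
\eta=\frac1{2\cdot d!}.
\]
A \emph{tower} in a profinite group $\Gamma$ is a chain of open subgroups
$\Gamma=H_0>H_1>\cdots$, each maximal in the previous one, with
$e_j=[H_{j-1}:H_j]\le d$. We write $\Omega_j=\Gamma/H_j$ and $m_j=\#\Omega_j$.
Let $L_j$ be the primitive group induced by $H_{j-1}$ on $H_{j-1}/H_j$. For a
closed normal subgroup $U$ of $\Gamma$, let $L_j(U)$ be the normal subgroup of
$L_j$ induced by $U\cap H_{j-1}$. We call $L_j$ \emph{affine} if
$L_j\le\AGL(\F_\ell)$ or $L_j=\AGL(\F_2^2)$. In that case
$\chi_j:H_{j-1}\to\GL(W)$ denotes the linear part of the action.

\begin{theorem}\label{thm:group}
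Let $U$ be a closed normal subgroup of $\Gamma$. Suppose that, in some coset
$sU$, the proportion of full cycles on $\Omega_J$ exceeds $1-\eta$. Then for
every $1\le j\le J$, either $L_j(U)=1$, or $L_j$ is affine and $L_j(U)$ is its
group of translations.
\end{theorem}

\begin{proof}
We replace $\Gamma$ by its image in $\Sym(\Omega_J)$. Every $L_j$ with $j\le J$
contains a full cycle. We first show that $U$ is solvable. Fix $j\le J$ and work
in $\Sym(\Omega_j)$. Let $N$ be the group of elements in the image of $U$ which
act trivially on $\Omega_{j-1}$. It is enough to show that $N$ is solvable.

By Lemma~\ref{lem:gap}, some coset of $N$ consists of full cycles on $\Omega_j$.
So, by the Frattini argument, every Sylow subgroup of $N$ is normalised by a full
cycle. Its orbits then have a common length, which divides $e_j$. Thus every
prime factor of $\#N$ divides $e_j$.

Let $\overline N$ be the normal subgroup of $L_j$ induced by $N$. Suppose that
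$L_j$ is doubly transitive. The orbits of a point stabiliser of $\overline N$ on
the other $e_j-1$ points have a common length. It divides both $e_j-1$ and $\#N$,
so it is $1$. Hence $\overline N$ is trivial, or it is a regular normal subgroup
of a doubly transitive group and so is abelian. If $L_j$ is not doubly
transitive, it is solvable by Lemma~\ref{lem:prim}. In both cases $\overline N$
is solvable, and $N$ embeds in a power of $\overline N$.

Thus $U$ is solvable. If $L_j(U)\ne1$, then Lemma~\ref{lem:prim} shows that $L_j$
is affine and that $L_j(U)$ contains the translations. Lemma~\ref{lem:key},
applied with $H=H_{j-1}$, shows that it contains nothing else.
\end{proof}

\begin{corollary}\label{cor:descent}
In Theorem~\ref{thm:group}, suppose that $i<j\le J$ and $H_iU=H_jU$. Then $L_j$
is affine, $L_j(U)$ is its group of translations, and $\chi_j$ extends to a
homomorphism on $H_iU$ which is trivial on $U$. If $e_j=4$, then $m_{j-1}/m_i$ is
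odd.
\end{corollary}

\begin{proof}
Since $H_{j-1}\subseteq H_jU$, the group $L_j(U)$ is transitive, so it is the
group of translations. Hence $\chi_j$ factors through
$H_{j-1}/(U\cap H_{j-1})=H_iU/U$. If $e_j=4$, take $\sigma$ which is a full cycle
on $\Omega_j$. Then $\chi_j(\sigma^{m_i})^{m_{j-1}/m_i}$ is a transposition in
$S_3$, so the exponent is odd.
\end{proof}

\section{Stability of special polynomials}
\label{sec:special}

In this section we give a necessary and sufficient condition for stability when
$f$ is special. We first record that Chebyshev polynomials have few symmetries.

\begin{lemma}\label{lem:rigid}
Let $d\ge3$ and $p\nmid d$. If $\mu_1\circ T_d=T_d\circ\mu_2$ with linear
polynomials $\mu_1,\mu_2$, then $\mu_2=\pm X$.
\end{lemma}

\begin{proof}
Compare the coefficients of $X^d$, $X^{d-1}$ and $X^{d-2}$, using
$T_d=X^d-dX^{d-2}+\cdots$.
\end{proof}

When $p\nmid d$, every decomposition of $f$ over $\Fb$ is defined over $\F_q$
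after inserting linear polynomials and their inverses~\cite{FM}. So a special
polynomial of the first kind can be written over $\F_q$ as
\begin{equation}\label{eq:binom}
f=g_1\circ\cdots\circ g_r,\qquad g_i=\alpha_i(X-b_i)^{\ell_i}+c_i,
\end{equation}
with primes $\ell_i\ne p$. We put $v_i=g_1\circ\cdots\circ g_{i-1}(c_i)$, and we
denote the leading coefficient of $f$ by $a_d$. The proof of the first part below
is the norm argument of~\cite{JB,Day}, applied to one factor at a time.

\begin{theorem}\label{thm:test}
Let $f\in\F_q[X]$ be special and let $a\in\F_q$.
\begin{enumerate}
\item Let $f$ be as in~\eqref{eq:binom}. Then $a$ is stable if and only if
$f^{(2)}-a$ is irreducible and, for a root $\beta$ of $f-a$ and each
$1\le i\le r$, the set
\[
\bigl\{(f^{(n)}(v_i)-\beta)/a_d\ \bigm|\ n\ge1\bigr\}
\]
contains no $\ell_i$th power of $\F_{q^d}$.
\item Let $f$ be conjugate to $\pm T_d$, with $d\ge3$. Then $a$ is stable if and
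only if $f^{(2)}-a$ is irreducible.
\item There is $m_0$ such that $N(f,q^m)/q^m$ is bounded away from $0$ for all
large multiples $m$ of $m_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be as in~\eqref{eq:binom}, and extend the indices periodically. Let
$P_j=g_1\circ\cdots\circ g_j$ have degree $m_j$ and leading coefficient $A_j$.
Let $K\supseteq\F_q$ be a finite field with $\#K\equiv1\pmod{\ell_i}$ for all
$i$, and let $\beta\in K$. Suppose that $P_{j-1}-\beta$ is irreducible over $K$,
with a root $y$. By Capelli's lemma, $P_j-\beta$ is irreducible if and only if
$(y-c_j)/\alpha_j$ is not an $\ell_j$th power in $K(y)$. Equivalently, its norm
\begin{equation}\label{eq:norm}
\frac{f^{(n)}(v_i)-\beta}{(-\alpha_j)^{m_{j-1}}A_{j-1}},
\qquad j=nr+i,\quad 1\le i\le r,
\end{equation}
is not an $\ell_i$th power in $K$. For $n\ge1$ the denominator is $a_d$ times a
$d$th power.

If $f-a$ is irreducible, then for each $i$ some binomial of degree $\ell_i$ is
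irreducible over a subfield of $\F_{q^d}$, so $\ell_i\mid q^d-1$. Taking
$K=\F_{q^d}$ and $f(\beta)=a$ gives (1).

Next take $K=\F_Q$, $Q=q^m$, and $\beta=a$. If $m$ is sufficiently divisible,
then $Q\equiv1\pmod d$ and all elements of $\F_q$ are $d$th powers in $K$. Put
$O_\ell=\{f^{(n)}(v_i)\mid n\ge0,\ \ell_i=\ell\}\subseteq\F_q$.
By~\eqref{eq:norm}, $a$ is stable if and only if $w-a$ is not an $\ell$th power
for any prime $\ell\mid d$ and any $w\in O_\ell$. The Weil bound gives
\[
N(f,Q)=Q\prod_{\ell\mid d}(1-1/\ell)^{\#O_\ell}+O_f(Q^{1/2}),
\]
which proves (3) in this case.

Now let $f=\lambda^{-1}\circ(\epsilon T_d)\circ\lambda$, with $\epsilon=\pm1$ and
$d\ge3$. Put $E(w)=\epsilon w^d$ and write $\lambda(a)=z+z^{-1}$. If $z=\pm1$,
then $f-a$ has a multiple root, so assume $z\ne\pm1$. The relation
$\lambda(x)=w+w^{-1}$ is a bijection between the roots $x$ of $f^{(n)}-a$ and the
solutions of $E^{(n)}(w)=z$. These solutions form a coset of the group of $d^n$th
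roots of unity.

By Lemma~\ref{lem:rigid}, raising the coefficients of $\lambda$ to the $q$th
power gives $\epsilon'\lambda$ with $\epsilon'=\pm1$. As $\epsilon'\lambda$ also
conjugates $f$ to $\epsilon T_d$, we have $(\epsilon')^d=\epsilon'$. So
$x\mapsto x^q$ lifts to the maps $w\mapsto\epsilon'w^{\pm q}$, which commute with
$E$, and one of them fixes $z$. Hence Frobenius acts on the roots of $f^{(n)}-a$
as an affine map of $\Z/d^n\Z$, compatibly in $n$. By the Hull--Dobell
theorem~\cite{HD}, for $n\ge2$ such a map is a full cycle if and only if its
reduction modulo $d^2$ is. This proves (2).

Finally, suppose that $\lambda\in\F_Q[X]$ and $Q\equiv1\pmod{d^2}$. Let
$z\in\F_Q$ not be an $\ell$th power for any prime $\ell\mid d$. Then $z\neq\pm1$
and all $X^{d^n}\pm z$ are irreducible over $\F_Q$. By the bijection above,
$\lambda^{-1}(z+z^{-1})$ is stable. This proves (3).
\end{proof}

\section{Stability of arbitrary polynomials of degree prime to $p$}
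\label{sec:tame}

We first attach a tower to a separable $f\in\F_q(X)$. Write
$f=g_1\circ\cdots\circ g_r$ with the $g_i$ indecomposable over $\F_q$, and
polynomials if $f$ is a polynomial. Put $g_{j+r}=g_j$ for all $j\in\Z$, and
$P_j=g_1\circ\cdots\circ g_j$. Choose $x_0=t$ and $x_j$ with $g_j(x_j)=x_{j-1}$.
Let $\Gamma$, $G$, $C$ be as in Section~\ref{sec:prelim}. By L\"uroth's theorem,
the stabilisers $H_j$ of the $x_j$ form a tower in $\Gamma$, with $e_j=\deg g_j$.
The group $G$ is transitive on every $\Omega_j$. Let $U_n$ be the kernel of its
action on $\Omega_{nr}$.

\begin{lemma}\label{lem:window}
If $n<n'$ and $\delta_{n'}>(1-\eta)\delta_n$, then the hypothesis of
Theorem~\ref{thm:group} holds with $U=U_n$ and $J=n'r$.
\end{lemma}

\begin{proof}
The elements of $C$ which are full cycles on $\Omega_{nr}$ form a finite union of
cosets of $U_n$. In this union the full cycles on $\Omega_{n'r}$ have proportion
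$\delta_{n'}/\delta_n$.
\end{proof}

By a \emph{character} we mean a character of finite order of the absolute Galois
group of $\Fb(X)$. A character $\psi$ defines a cyclic cover $Z_\psi\to\PP$. It
has a pullback $h^*\psi$ under every separable $h\in\Fb(X)$. If $e_j$ is prime
and $L_j$ is affine, then the restriction of $\chi_j$ to $G\cap H_{j-1}$ becomes
a character $\theta_j$ on identifying $x_{j-1}$ with $X$. It depends only on
$g_j$.

\begin{proposition}\label{prop:decay}
Let $f\in\F_q[X]$ not be special, and let $p\nmid d$. Then
$\delta_{n+3}\le(1-\eta)\delta_n$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Suppose that the inequality fails for some $n$, and put $U=U_n$. Each $P_j$ is
totally and tamely ramified at $\infty$. So an inertia group $I\le G$ at $\infty$
acts on each $\Omega_j$ through a transitive cyclic group. Hence
$I\cap H_{nr}\le U$. For $j>nr$ it follows that $H_jU=H_{nr}$ and that $L_j(U)$
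contains a full cycle. By Lemma~\ref{lem:window} and
Corollary~\ref{cor:descent}, all $L_j$ are affine and all $e_j$ are prime.

If all $\theta_i$ are trivial, then each $g_i$ is a cyclic cover over $\Fb$, of
prime degree $\ell\ne p$, totally ramified at $\infty$. So
$g_i=\alpha(X-b)^\ell+c$ and $f$ is special, a contradiction.

Let then $\theta=\theta_i$ have order $o\ge2$, with $1\le i\le r$. Put
$\ell=e_i$, so that $d\ge\ell\ge3$. By Corollary~\ref{cor:descent},
$\chi_{(n+2)r+i}$ extends to $H_{nr}$, trivially on $U$ and hence on
$I\cap H_{nr}$. So there is a character $\psi_0$, unramified at $\infty$, such
that
\[
\theta=P_{i-1}^*\psi_2,\qquad\text{where }\psi_1=f^*\psi_0,\quad
\psi_2=f^*\psi_1.
\]
All these characters are unramified at $\infty$. They all have order $o$, because
a cover unramified at $\infty$ is linearly disjoint from one which is totally
ramified there.

The Galois closure $\widetilde Z$ of $g_i$ over $\Fb$ has group
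$C_\ell\rtimes C_o$, with quotients $\widetilde Z/C_\ell=Z_\theta$ and
$\widetilde Z/C_o=\PP$. The permutation characters of this group satisfy
\[
\mathrm{Ind}_{1}1+o\cdot1=\mathrm{Ind}_{C_\ell}1+o\cdot\mathrm{Ind}_{C_o}1.
\]
The genera of the corresponding quotients satisfy the same linear
relation~\cite{KR}. Hence $\widetilde Z$ and $Z_\theta$ have the same genus $g$.
The cover $\widetilde Z\to Z_\theta$ is totally ramified at the $o$ points above
$\infty$, so
\[
2g-2\ge\ell(2g-2)+o(\ell-1).
\]
This forces $g=0$ and $o=2$.

For $b=0,1,2$, the curve $Z_{\psi_b}$ is dominated by $Z_\theta$, so it is a
double cover of genus $0$. Its involution exchanges the two points above
$\infty$. Choose a coordinate $z$ in which these points are $0,\infty$ and the
involution is $z\mapsto z^{-1}$. The cover is then given by
$\lambda_b(X)=z+z^{-1}$, with $\lambda_b$ linear. For $b=0,1$, the map
$Z_{\psi_{b+1}}\to Z_{\psi_b}$ above $f$ has degree $d$, commutes with the
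involutions, and pulls $\{0,\infty\}$ back to $\{0,\infty\}$. So it is
$z\mapsto\pm z^{\pm d}$, and
\[
\lambda_0\circ f=\pm T_d\circ\lambda_1,\qquad
\lambda_1\circ f=\pm T_d\circ\lambda_2.
\]
Eliminating $f$ and applying Lemma~\ref{lem:rigid} gives
$\lambda_2=\pm\lambda_1$. Thus
$\lambda_1\circ f\circ\lambda_1^{-1}=\pm T_d$, which is again a contradiction.
\end{proof}

We can now bound the number of stable base points.

\begin{theorem}\label{thm:tame}
Let $f\in\F_q[X]$ have degree $d\ge2$ prime to $p$. If $f$ is not special, then
\[
N(f,q)=O\bigl(q/(\log q)^{\kappa}\bigr),\qquad
\kappa=\frac1{12\cdot d!\,\log d},
\]
where the implied constant depends only on $d$.
\end{theorem}

\begin{proof}
We may assume that $q$ is large. Take
$n=\lfloor\log\log q/(2\log d)\rfloor$. The error term in Lemma~\ref{lem:cheb} is
$q^{1/2+o(1)}$, and Proposition~\ref{prop:decay} gives
$\delta_n\le(1-\eta)^{\lfloor n/3\rfloor}=O((\log q)^{-\kappa})$.
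\end{proof}

This also shows how far a test of Jones--Boston type can go.

\begin{corollary}\label{cor:test}
Let $f\in\F_q[X]$ have degree $d\ge2$ prime to $p$. Then $f$ is special if and
only if there is $n$ such that, over every finite extension of $\F_q$, every
$n$-stable base point is stable.
\end{corollary}

\begin{proof}
If $f$ is special, then $n=q+2$ works by the proof of Theorem~\ref{thm:test},
since the orbits of the $v_i$ lie in $\F_q$. Suppose that $f$ is not special and
fix $n$. The geometric Galois group of $f^{(n)}(X)-t$ contains a full cycle,
coming from the inertia at $\infty$. By Lemma~\ref{lem:cheb}, $N_n(f,q^m)/q^m$ is
bounded away from $0$ for large and sufficiently divisible $m$. But
$N(f,q^m)/q^m\to0$ by Theorem~\ref{thm:tame}.
\end{proof}

\section{Stability of rational functions}
\label{sec:rational}

We say that $f\in\F_q(X)$ of degree $d\ge2$ is \emph{of cyclic type} if, over
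$\Fb$, there are a smooth projective curve $Y$, an abelian Galois cover
$\pi:Y\to\PP$, and a map $F:Y\to Y$ which is a composition of Galois covers of
prime degree, such that
\[
f\circ\pi=\pi\circ F.
\]
Then $F$ is separable of degree $d$, so $Y$ has genus $0$ or $1$. In genus $1$,
$f$ is a Latt\`es map.

\begin{theorem}\label{thm:rational}
For every $d\ge2$ and $\varepsilon>0$ there are $n$ and $q_0$ with the following
property. If $q>q_0$, and $f\in\F_q(X)$ has degree $d$ and
$N_n(f,q)\ge\varepsilon q$, then $f$ is of cyclic type.
\end{theorem}

\begin{proof}
Put $n_0=0$, $M_l=(d^{n_l})!$ and $n_{l+1}=n_l+M_l(M_l+1)$. Choose $L$ with
$(1-\eta)^L<\varepsilon/2$, and let $n=n_L$. For $q_0$ large,
Lemma~\ref{lem:cheb} gives $\delta_n\ge\varepsilon/2$. So
$\delta_{n_{l+1}}>(1-\eta)\delta_{n_l}$ for some $l<L$. By
Lemma~\ref{lem:window}, Theorem~\ref{thm:group} applies with $U=U_{n_l}$ and
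$J=n_{l+1}r$. Put $M=M_l$, so that $[G:U]\le M$.

The index $[\Gamma:H_jU]$ is the number of orbits of $U$ on $\Omega_j$. It is
nondecreasing in $j$ and at most $M$. Hence there is a multiple $j_0$ of $r$ such
that $j_0+(M+1)r\le J$ and
\[
H_jU=H_{j_0}U\qquad\text{for }j_0\le j\le j_0+(M+1)r.
\]
By Corollary~\ref{cor:descent}, all $L_j$ are affine. If $e_i=4$ for some
$1\le i\le r$, then $j=j_0+r+i$ contradicts the last statement of that corollary.
So all $e_j$ are prime.

We show that each $\theta_i$, $1\le i\le r$, is periodic under pullback. For
$0\le b\le M$, the homomorphism $\chi_{j_0+br+i}$ extends to $H_{j_0}U$,
trivially on $U$. Restricting it to $G\cap H_{j_0}$, we get a character $\psi_b$
with
\[
\theta_i=(f^{(b)}\circ P_{i-1})^*\psi_b.
\]
The $\psi_b$ are homomorphisms to $\F_{e_i}^*$ from
$(G\cap H_{j_0})/(U\cap H_{j_0})$, a group of order at most $M$. So
$\psi_b=\psi_{b'}$ for some $b<b'$. Put $f_i=g_i\circ\cdots\circ g_{i+r-1}$.
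Since $f\circ P_{i-1}=P_{i-1}\circ f_i$, we obtain
\begin{equation}\label{eq:periodic}
\theta_i=\bigl(f_i^{(b'-b)}\bigr)^*\theta_i.
\end{equation}

We regard all characters as taking values in $\mathbb{Q}/\Z$. For $j\in\Z$, let
$B_j$ be the group generated by $\theta_{j+1}$ and all
$(g_i\circ\cdots\circ g_j)^*\theta_i$ with $i\in\Z$, $i\le j$. Then
$B_{j+r}=B_j$. By~\eqref{eq:periodic}, $B_j$ is finite and
$g_j^*:B_{j-1}\to B_j$ is surjective. Going once round the period shows that all
these maps are bijective.

Let $Y_j\to\PP$ be the abelian cover with character group $B_j$. By the
bijectivity, the pullback of $Y_{j-1}$ under $g_j$ is irreducible and has
normalisation $Y_j$. So $g_j$ lifts to a map $F_j:Y_j\to Y_{j-1}$ of degree
$e_j$. As $\theta_j\in B_{j-1}$, the monodromy group of $F_j$ consists of
translations, so $F_j$ is Galois. Now take $Y=Y_0=Y_r$ and
$F=F_1\circ\cdots\circ F_r$.
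\end{proof}

\section{Polynomials of degree divisible by $p$}
\label{sec:wild}

For polynomials of cyclic type we can use the trace argument
of~\cite{ALOS,GNOS} on the curve $Y$.

\begin{lemma}\label{lem:wild}
A polynomial $f\in\F_q[X]$ of cyclic type and of degree divisible by $p$ has no
stable base point.
\end{lemma}

\begin{proof}
Write $F=F_1\circ\cdots\circ F_r$ with the $F_j$ Galois of prime degree, and
extend the indices periodically. The finite set $\Sigma=\pi^{-1}(\infty)$
satisfies $F^{-1}(\Sigma)=\Sigma$. So $F$ is totally ramified at each point of
$\Sigma$, and $Y$ and all intermediate curves have genus $0$. Some $F_j$ has
degree $p$, and an automorphism of $\PP$ of order $p$ has only one fixed point.
Hence $\#\Sigma=1$. In suitable coordinates, all $F_j$ are therefore polynomials,
and those of degree $p$ have the form $\alpha(X^p-\omega^{p-1}X)+c$ with
$\alpha\omega\ne0$.

Suppose that $a\in\F_q$ is stable. Choose $y_0\in\pi^{-1}(a)$, and $y_j$ with
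$F_j(y_j)=y_{j-1}$. Let $K$ be a finite extension of $\F_q$ containing $y_0$, the
elements $\omega$, and the coefficients of $\pi$ and of the $F_j$. Put
$K_j=K(y_j)$. Since $\pi(y_{nr})$ is a root of $f^{(n)}-a$, we have
$[K_{nr}:\F_q]\ge d^n$ for all $n$. It follows that $[K_j:K_{j-1}]=\deg F_j$ for
all large $j$.

Take a large $j$ with $F_j=\alpha(X^p-\omega^{p-1}X)+c$. The minimal polynomial
of $y_{j-1}$ over $K_{j-2}$ is a constant multiple of $F_{j-1}-y_{j-2}$, so the
trace of $y_{j-1}$ to $K_{j-2}$ lies in $K$. As $p$ divides $[K_{j-2}:K]$, the
element $u=(y_{j-1}-c)/(\alpha\omega^p)$ has trace $0$ from $K_{j-1}$ to $K$. So
$X^p-X-u$ splits over $K_{j-1}$. But $y_j/\omega$ is a root of it, which
contradicts $[K_j:K_{j-1}]=p$.
\end{proof}

Theorem~\ref{thm:rational} and Lemma~\ref{lem:wild} give at once the following.

\begin{theorem}\label{thm:wild}
For every $d\ge2$ and $\varepsilon>0$ there is $q_0$ such that
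$N(f,q)<\varepsilon q$ whenever $q>q_0$, $p\mid d$ and $f\in\F_q[X]$ has degree
$d$.
\end{theorem}

Being special does not depend on the field of definition. So
Theorems~\ref{thm:test}, \ref{thm:tame} and~\ref{thm:wild} together prove our
main result.

\begin{theorem}\label{thm:main}
Let $f\in\F_q[X]$ have degree $d\ge2$. Then
$\limsup_{m\to\infty}N(f,q^m)/q^m>0$ if and only if $p\nmid d$ and, over $\Fb$,
$f$ is a composition of polynomials $\alpha(X-b)^\ell+c$ or is linearly conjugate
to $\pm T_d$.
\end{theorem}

\section{On the density of stable primes}
\label{sec:primes}

Let $K$ be a number field, $f\in K(X)$ of degree $d\ge2$, and $a\in K$. A prime
of good reduction for $f$ is \emph{stable} if the reduction of $a$ is a stable
base point for the reduction of $f$. This involves infinitely many conditions, so
the Chebotarev theorem by itself gives only an upper bound for the density.

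\begin{theorem}\label{thm:primes}
Up to a set of density zero, the stable primes are those whose Frobenius lies in
a fixed union of conjugacy classes in a finite Galois extension of $K$. In
particular, they have a natural density, which is rational.

If this density is positive, there is a finite extension $K'/K$ with the
following property. For every sequence with $\beta_0=a$ and
$f(\beta_{n+1})=\beta_n$, each $K'(\beta_{n+1})/K'(\beta_n)$ is obtained by
successive cyclic extensions of prime degree.
\end{theorem}

\begin{proof}
We may assume that $a$ is stable over $K$, since otherwise there is no stable
prime. Let $\Gamma$ be the absolute Galois group of $K$, and refine the chain of
stabilisers of a sequence $(\beta_n)$ to a tower $(H_j)$. Let $S$ be the set of
elements which are full cycles on every $\Omega_j$, and let $\delta$ be its
measure. The stable primes have upper density at most $\delta$, so assume
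$\delta>0$.

Choose $i$ such that the full cycles on $\Omega_i$ have measure less than
$\delta/(1-\eta)$, and let $U$ be the kernel of $\Gamma$ on $\Omega_i$. As in
Lemma~\ref{lem:window}, Theorem~\ref{thm:group} applies to $U$ for every $J$.
This proves the last statement, with $K'$ the fixed field of $U$.

Keep $U$ fixed and increase $i$ so that $H_jU=H_iU$ for all $j\ge i$. By
Corollary~\ref{cor:descent}, $e_j=4$ for at most one $j>i$. Increasing $i$ again,
we may assume that $e_j$ is prime for all $j>i$. Choose $k\ge i$ such that every
positive integer up to $d$ which divides some $m_j/m_i$ divides $m_k/m_i$.

Let $j>k$, and let $\sigma$ be a full cycle on $\Omega_{j-1}$. The homomorphism
$\chi_j$ extends to $H_iU$, and $\chi_j(\sigma^{m_i})$ has order less than $d$.
So $\chi_j(\sigma^{m_{j-1}})=1$ if and only if $\chi_j(\sigma^{m_k})=1$.
Lemma~\ref{lem:cores} now gives $\varphi_j:H_k\to\AGL(\F_{e_j})$, independent of
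$\sigma$, such that $\sigma$ is a full cycle on $\Omega_j$ if and only if
$\varphi_j(\sigma^{m_k})$ is a nontrivial translation.

Let $U'\le U$ be the kernel of $\Gamma$ on $\Omega_k$, and let $s\in S$. Each
$\varphi_j$ maps $U'$ to translations. So, for $u\in U'$, the map
$\varphi_j((su)^{m_k})$ is the translation by $b_j+\psi_j(u)$, where $b_j$ is a
constant and $\psi_j:U'\to\F_{e_j}$ is a homomorphism. Therefore
\[
S\cap sU'=\{su\mid u\in U',\ b_j+\psi_j(u)\ne0\text{ for all }j>k\}.
\]
If there are finitely many distinct $\psi_j$, this set is open and closed.
Otherwise, for some prime $\ell\le d$, infinitely many $\psi_j$ are linearly
independent over $\F_\ell$, and the set has measure zero.

Let $S_0$ be the union of those sets $S\cap sU'$ which have positive measure. It
is open, closed and invariant under conjugation, and it has measure $\delta$.
Membership of $S_0$ depends only on the action on the sets $\Omega_j$. By
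compactness, it depends only on the action on the solutions of $f^{(n)}(X)=a$ for
one $n$, which we choose with $d^n>2d-2$.

For all but finitely many primes $\mathfrak p$, the reduction of $f$ is good and
separable and these $d^n$ solutions remain distinct. Suppose that a Frobenius
element at such a prime lies in $S_0$. Then, for every $l$, the solutions of
$f^{(l)}(X)=a$ modulo $\mathfrak p$ form a single Frobenius orbit. If $l\ge n$
and this orbit has $d^l$ points, it contains no critical value, because the
critical values form a Frobenius-invariant set of at most $2d-2$ points. The next
orbit then has $d^{l+1}$ points. By induction, $\mathfrak p$ is stable. These
primes have density $\delta$, which completes the proof.
\end{proof}

\end{document}
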